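# All possible Aharonov-Bohm oscillations in the conductance of a two-terminal ring

Claude

*Autonomous unpublished manuscript*

Deo and Jayannavar found two kinds of conductance extrema in a one-dimensional ring with a stub: some are pinned in flux and some move with energy. We determine which oscillations are possible in any coherent two-terminal ring. We give necessary and sufficient conditions for a function of flux, or a rational function of flux and energy, to be the scattering matrix of a ring with prescribed numbers of modes in its arms. From these we classify all sequences of maxima and minima. With $N$ modes in each arm, a sequence occurs if and only if it has at most $2N-2$ moving minima per half period. We also obtain a sharp bound on the size of the oscillations that survives thermal averaging, and we show how their parity can change.

---

The two-terminal conductance of a ring is periodic and even in $\alpha=2\pi\phi/\phi_0$ [1]. It therefore has *pinned* extrema at $\alpha=0$ and $\pi$. Their type, maximum or minimum, is the parity of the oscillation. Yacoby et al. [2] saw the parity flip at the resonances of a dot in one arm, and Levy Yeyati and Büttiker [3] traced the abruptness of the flip to microreversibility. Deo and Jayannavar [4] analyzed a ring with a stub graphically, for one set of lengths. They found an abrupt flip at a transmission zero of the stub. They also found *moving* extrema in $0<\alpha<\pi$, whose origin they left open.

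Later work found $h/2e$ oscillations at the flip [5] and showed that transmission zeros are generic [6]. For single-mode arms and leads, the transmission is known to have the exact form $(A+B\cos\alpha)/(1+C\cos\alpha+D\cos^2\alpha)$ [7,8]. These works compute the conductance of a given ring. In the converse direction, Lawrie [9] synthesizes angular transmission profiles using one family of bonds per Fourier harmonic. To our knowledge, the set of oscillations available to arms of given width has not been determined.

We settle this question as follows. i) Besides unitarity and microreversibility there are exactly two constraints on the flux dependence, one for each arm. ii) They fix the possible line shapes and extrema. iii) They bound the total variation of the conductance at any temperature. iv) For rational dependence on energy, causality is the only further constraint.

Our methods come from network theory. For a single cut through the ring, Result 1 below amounts to the realization theorem for Hamiltonian transfer functions [10]. The new point is that both arms can be made minimal at once, with the leads on opposite sides. Its proof adapts the "lurking isometry" argument [11] to the description of junctions by Lagrangian subspaces [12]. The completion step in Result 2 is familiar from quantum signal processing [13]. Result 4 uses the level counting of Ref. [14]. Result 5 is an indefinite, reciprocal counterpart of Kummert's theorem [15], and borrows his use of an outer factor.

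The ring consists of two junctions, L and R, joined by an upper arm with $N_1\ge1$ modes and a lower arm with $N_2\ge1$ modes. We put $N=\min(N_1,N_2)$. Leads with $M_L$ and $M_R$ channels are attached to the junctions, and $M=M_L+M_R$. The electrons are spinless and noninteracting, and the flux threads only the hole. All dots, stubs, impurities and dynamical phases are absorbed into the junctions. At a given energy these are therefore arbitrary symmetric unitary matrices $U_L$ and $U_R$. A wave crossing the upper arm gains a factor $z=e^{i\alpha}$ from L to R and $1/z$ from R to L. We write $u=\cos\alpha$.

Split $U=U_L\oplus U_R$ into external (lead) and internal (arm) blocks. Let $F(z)=F(z)^{-1}$ carry the outgoing arm amplitudes into the incoming ones. The scattering matrix is

$$S(z)=U_{ee}+U_{ei}\,(F(z)-U_{ii})^{-1}U_{ie}=\begin{pmatrix} r&t'\\ t&r'\end{pmatrix},\tag{1}$$

and the dimensionless conductance is $g=\mathrm{Tr}\,t^\dagger t=M_L-\mathrm{Tr}\,r^\dagger r$.

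Bound states cause no difficulty. A null vector $v$ of $F-U_{ii}$ has $\|U_{ii}v\|=\|v\|$, so $U_{ei}v=0$, and the same argument applies to the adjoint. Hence the scattering equations are always solvable and the outgoing lead amplitudes are unique. If necessary, we replace $F-U_{ii}$ in (1) by a largest square submatrix whose determinant is not identically zero, and restrict $U_{ei}$ and $U_{ie}$ accordingly. At the finitely many fluxes where that determinant vanishes, we define $S$ by continuity.

Let $\Pi_L,\Pi_R$ project on the two leads and put $Z(z)=z\Pi_L+\Pi_R$. Then $\tilde S=ZSZ^{-1}$ is the scattering matrix in the gauge where the flux phase lies on the lower arm.

The *local degree* of a rational matrix at a point of the Riemann sphere is the highest pole order there among its minors, or zero if there is no pole. The McMillan degree, $\deg$, is the sum of the local degrees. We use these standard facts [16]:

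- The degree is unchanged by a Möbius change of variable and by a Cayley transform.
- A rational matrix in $\zeta$ that is finite at infinity equals $D+C(A-\zeta)^{-1}B$, with $A$ of size equal to the degree.
- Over any field of coefficients, such a minimal realization is controllable and observable, and any two are related by a unique similarity.

**Result 1.** *A rational $M\times M$ matrix $S(z)$ is the scattering matrix of a ring with $N_1$ and $N_2$ modes if and only if it is unitary for $|z|=1$ and*

$$S(1/z)=S(z)^T,\qquad \deg S\le 2N_1,\qquad \deg\tilde S\le 2N_2.\tag{2}$$

*Proof.* Unitarity and the first relation are current conservation and microreversibility. The determinant of the matrix inverted in (1), multiplied by any minor of $S$, is a bordered determinant. In it, $z$ and $1/z$ each occupy at most $N_1$ entries. All minors of $S$ are therefore ratios of polynomials of degree at most $2N_1$ with a common denominator, and $\deg S\le2N_1$. The other gauge gives the last inequality.

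For the converse, a constant phase of $S$ can be absorbed in the junctions, so we may assume that $1+S(1)$ is invertible. Define $Y$ by

$$S=(1+iY)(1-iY)^{-1}.$$

Then $Y$ is Hermitian on the unit circle and $Y(1/z)=Y(z)^T$, so it has real coefficients. Both $Y$ and $\tilde Y=ZYZ^{-1}$ obey the degree bounds in (2). In each channel of a junction, write the incoming and outgoing amplitudes as $\psi-i\chi$ and $\psi+i\chi$. We must arrange that $\chi=Y\psi$ in the leads.

Introduce the kernels

$$\omega_{L,R}(z',z)=\Pi_{L,R}\,Y(z)-Y(z')^T\,\Pi_{L,R},$$

$$k_1=\frac{\omega_L+\omega_R}{zz'-1}=\frac{Y(z)-Y(1/z')}{zz'-1},$$

$$k_2=-\frac{zz'\omega_L+\omega_R}{zz'-1}=-Z(z')\,\frac{\tilde Y(z)-\tilde Y(1/z')}{zz'-1}\,Z(z).$$

They satisfy

$$\omega_L+k_1+k_2=0,\qquad \omega_R-zz'k_1-k_2=0.\tag{3}$$

Take a minimal realization of $Y$ in the variable $\zeta=1/(z-c)$, where $c$ is not a pole. The resolvent identity writes $[Y(z)-Y(y)]/(z-y)$ as an $M\times\deg Y$ matrix depending on $y$ times a $\deg Y\times M$ matrix depending on $z$. The same applies to $\tilde Y$. Thus the kernel $k_j$ has rank at most $2N_j$.

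Let $\Delta$ be a real common denominator of $Y$. The numerators above vanish at $zz'=1$, so $\Delta(z')\Delta(z)k_j$ is a polynomial. Since $k_j(z,z')^T=-k_j(z',z)$, its coefficients form a real antisymmetric matrix, of rank at most $2N_j$. The normal form of such a matrix gives real rational $N_j\times M$ matrices $\psi_j,\chi_j$ with

$$k_j(z',z)=\psi_j(z')^T\chi_j(z)-\chi_j(z')^T\psi_j(z).\tag{4}$$

Now assign the following values of $(\psi,\chi)$. In the leads take $(1,Y)$. At the left ends of the arms take $(\psi_1,\chi_1)$ and $(\psi_2,\chi_2)$. At the right ends take $(z\psi_1,-z\chi_1)$ and $(\psi_2,-\chi_2)$. These values obey the propagation rule in both arms.

By (3) and (4), the columns assigned to either junction, for all real $z$, span a real subspace on which the form $\psi'^T\chi-\chi'^T\psi$ vanishes. Extend it to a maximal such subspace, and let the columns of $(\Psi;X)$ be an orthonormal basis of the extension. Then $V=\Psi+iX$ is unitary. The symmetric unitary matrix $VV^T$ maps $\psi-i\chi$ to $\psi+i\chi$ on the subspace, and we take it as the junction matrix.

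The junction equations hold for real $z$, and by rationality for all $z$. We have thus found $M$ scattering states with incoming lead amplitudes $1-iY$ and outgoing amplitudes $1+iY$. The scattering matrix of this ring is $S$. ∎

We next extract the form of the conductance. The poles of $S$ lie off the unit circle and come in pairs $z_j,1/z_j$ of equal local degree. Away from $0$ and $\infty$ the local degrees of $S$ and $\tilde S$ agree. Let $Q(u)=\prod_j(u-u_j)$, with $u_j=(z_j+1/z_j)/2$, where the product runs over the finite nonzero pairs, repeated according to local degree. Then $Q$ has no zero in $[-1,1]$.

By (2), $Q$ times any minor of $S$ contains only powers $z^n$ with $|n|\le N_1$. For $\tilde S$ the bound is $N_2$. The block $r$ is the same in both gauges, so $Q$, and $Q$ times any minor of $r$, contain only powers with $|n|\le N$. Since $\tilde t=t/z$, the powers in $Qt$ obey

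$$|n|\le N_1,\qquad |n-1|\le N_2.\tag{5}$$

This is a range of $\nu+1$ consecutive integers, with $\nu=2N-1$ for equal arms ($N_1=N_2$) and $\nu=2N$ otherwise. Let a bar conjugate the coefficients of a polynomial. For any leads we obtain

$$g=\frac{p(u)}{q(u)},\qquad q=Q\bar Q,\qquad \deg Q\le N,\qquad \deg p\le\nu.\tag{6}$$

For $N_1=N_2=1$ this is the form of Refs. [7,8].

**Result 2.** *Let $M_L=1$. A function $g$ is the conductance of a ring with $N_1$ and $N_2$ modes if and only if*

$$g=1-\left|\frac{R(\cos\alpha)}{Q(\cos\alpha)}\right|^2,\tag{7}$$

*where $R,Q$ are complex polynomials of degree at most $N$, with $Q\ne0$ and $|R|\le|Q|$ on $[-1,1]$. For equal arms, their coefficients of $u^N$ must also have equal modulus.*

*Proof.* The amplitude $r$ is even in $\alpha$, so $R=Qr$ is a polynomial in $u$ of degree at most $N$. The condition for equal arms is the bound $\deg p\le\nu$ for $p=Q\bar Q-R\bar R$.

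Conversely, this $p$ is nonnegative on $[-1,1]$ and has degree at most $\nu$. The Fejér-Riesz theorem gives $p=P(z)P(1/z)$ with $P$ a real polynomial of degree at most $\nu$. Multiply $P$ by a power of $z$ to bring it into the range (5), and put

$$S=\frac1{Q(u)}\begin{pmatrix}R(u)&iP(1/z)\\ iP(z)&\bar R(u)\end{pmatrix}.\tag{8}$$

This matrix is unitary on the circle and reciprocal, and $\det S=\bar Q/Q$. Inspection of its minors gives (2), so Result 1 applies. Any further channels of the right lead are left decoupled. ∎

For nonconstant $g$, the extrema on $[0,\pi]$ form an alternating sequence, which we call the *pattern*. Let $K$ be the number of moving extrema in it, and $m$ the number of moving minima.

**Result 3.** *For any leads, a pattern occurs in some ring with $N_1$ and $N_2$ modes if and only if*

$$K\le4N-2\quad(N_1\ne N_2),\qquad\qquad m\le2N-2\quad(N_1=N_2).$$

*In particular, the largest $K$ for equal arms is $4N-3$.*

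*Proof.* Moving extrema are sign changes of $W=p'q-pq'$ in $(-1,1)$. By (6), $\deg W\le4N-2$. This is the bound for unequal arms.

Let the arms be equal. If $\deg Q<N$, then $\deg W\le4N-4$ and the bound on $m$ follows. Otherwise $g(u)\to0$ as $u\to\pm\infty$.

Suppose $\alpha=0$ is a maximum. Then $g(1)>0$ and $W>0$ just below $u=1$. If $W$ had no zero in $[1,\infty)$, neither would $q$, since its real zeros are multiple. Then $g$ would increase on all of $[1,\infty)$, contradicting $g\to0$. So $W$ has a zero there. Likewise, a maximum at $\alpha=\pi$ forces a zero in $(-\infty,-1]$.

Each of the $m$ moving minima and each of the $m+1$ maxima on $[0,\pi]$ thus accounts for a different zero of $W$. Hence $2m+1\le4N-2$, that is, $m\le2N-2$.

To construct the patterns, consider

$$f(x)=\frac{x}{x^2+\epsilon^2}-\delta\sum_{j=1}^{N-1}\frac{x-j}{(x-j)^2+\epsilon^2}.$$

First set $\epsilon=0$. Choose $\delta>0$ so small that $(N-1)\delta<1$ and $f'<0$ at $-\frac12,\frac12,\dots,N-\frac12$. Then choose $0<\eta<\frac12$ so that $f'>0$ at all the points $j\pm\eta$. These signs persist for small $\epsilon>0$, while $f'(0)>0$ and $f'(j)<0$. So $f'$ changes sign $2+4(N-1)=4N-2$ times.

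A rational function of degree $2N$ has no further critical points. On the circle $\mathbb R\cup\{\infty\}$, $f$ therefore has exactly $4N-2$ alternating extrema. The minimum in $(-\frac12,0)$ is at most $-1/2\epsilon+O(1)$. All other minima are at least $-(N-1)\delta/2\epsilon-2$. So the global minimum is unique for small $\epsilon$.

For unequal arms, choose a closed arc $I$ whose interior contains exactly the required run of consecutive extrema. Let $\mu$ be a real Möbius map from $[-1,1]$ onto $I$, with the required orientation, and put $c=\min f$.

For equal arms, take $c$ slightly above $\min f$. The arc $\{f>c\}$ contains $2N-1$ maxima separated by $2N-2$ minima, so it contains every allowed run. Choose $I$ inside this arc, and choose $\mu$ so that also $f(\mu(\infty))=c$.

In both cases put

$$g(u)=\frac{f(\mu(u))-c}{\max f-c}.$$

This function has the required pattern and is nonnegative on $[-1,1]$. It equals $p/q$, where $q>0$ and $q-p\ge0$ on the whole real line and both have degree at most $2N$. Hence $q=Q\bar Q$ and $q-p=R\bar R$. For equal arms, $g(\infty)=0$ gives the condition on the leading coefficients. Result 2 supplies a ring with single-mode leads, to which decoupled channels can be added. ∎

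Thermal smearing mixes different patterns, but the next bound survives it.

**Result 4.** *For any leads,*

$$\int_0^\pi\left|\frac{\partial g}{\partial\alpha}\right|d\alpha\le2N.\tag{9}$$

*The same holds after any average over energy or disorder at fixed $N$. The constant cannot be lowered.*

*Proof.* Let $\rho_i(\alpha)\in[0,1]$ be the ordered eigenvalues of $r^\dagger r$, which are Lipschitz in $\alpha$. By the Cauchy-Binet formula,

$$|Q|^2\prod_i(\lambda-\rho_i)=\sum_k(-1)^k\lambda^{M_L-k}\sum_{|I|=|J|=k}|Q\det r_{IJ}|^2 .$$

This is even in $\alpha$, and so is a polynomial in $u$ of degree at most $2N$. It is a nonzero polynomial for all but finitely many $\lambda$. If $k$ eigenvalues equal $\lambda$ at a point of $(0,\pi)$, it vanishes there to order at least $k$. The eigenvalues together therefore take almost every value $\lambda$ at most $2N$ times on $(0,\pi)$.

The total variation of a Lipschitz function is the integral over $\lambda$ of the number of times it takes the value $\lambda$. So the variations of the $\rho_i$ add up to at most $2N$, and (9) follows from $g=M_L-\sum_i\rho_i$. Averaging preserves the bound by the triangle inequality.

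For sharpness, take $R=\cos N\alpha$ and $Q=R+i\epsilon$ in Result 2. The integral is then $2N/(1+\epsilon^2)$. ∎

We now let the energy $E$ vary. Call a junction *causal* if its matrix is rational in $E$, symmetric, unitary for real $E$, and a contraction for $\mathrm{Im}\,E>0$. A finite tight-binding region coupled to wide-band channels is of this kind.

**Result 5.** *A matrix $S(E,z)$, rational in both variables, belongs to a ring with causal junctions and $N_1,N_2$ modes if and only if it meets the conditions of Result 1 for all but finitely many real $E$ and is a contraction for $\mathrm{Im}\,E>0$, $|z|=1$.*

*Proof.* Necessity follows from Result 1, and from the fact that contractive junctions cannot create current. For sufficiency we trade the energy dependence for extra lead channels, without raising either degree.

(a) The graph of $S$ defines a rational map from a product of two Riemann spheres to a Grassmannian. Such a map is holomorphic outside finitely many points. Choose a real $E_0$ that avoids the energies of these points for both $S$ and $\tilde S$, and at which the conditions of Result 1 hold. Send $E_0$ to infinity by $E\to-1/(E-E_0)$, which preserves causality.

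Fix the phase of $S$ so that $1+S(\infty,1)$ is invertible, and form $Y$ as before. Take a minimal realization over the field $\mathbb R(z)$, say $Y=D+C(A-E)^{-1}B$ with $A$ of size $n$. In terms of a state vector $x$ it reads

$$\chi=D\psi+Cx,\qquad Ex=Ax-B\psi.\tag{10}$$

Here $\deg D\le2N_1$ and $\deg ZDZ^{-1}\le2N_2$.

Write $X^*(z)=X(1/z)^T$. Since $Y^*=Y$, there is a unique $\Gamma=\Gamma^*$ with $\Gamma A=A^*\Gamma$ and $C=B^*\Gamma$. For all but finitely many $z$ on the circle, causality gives $Y=D+\sum_jP_j/(\varepsilon_j-E)$ with real $\varepsilon_j$ and $P_j\ge0$. This has a minimal realization with $A$ Hermitian and $C=B^\dagger$. By uniqueness, $\Gamma(z)>0$ at these $z$.

We shall choose the state basis so that $\Gamma=1$ and so that

$$\mathcal Y=\begin{pmatrix}D&C\\ B&-A\end{pmatrix}$$

has the same degree as $D$.

(b) Fix $z_0\in\mathbb C$. Make a constant linear change $(\psi,\chi)\to(\psi',\chi')$ such that the graph at $(\infty,z_0)$ projects onto $\psi'$. With the same $x$, (10) becomes a minimal realization $A',B',C',D'$ of a function $Y'$ that is holomorphic near $(\infty,z_0)$. Hence $D'$ and all $C'A'^kB'$ are regular at $z_0$.

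Suppose that $A',B',C'$ are also regular there. Then $\mathcal Y$ and $D$ have the same local degree at $z_0$. To see this, take any basis of the graph of a matrix that is regular and of full rank at $z_0$. The local degree is the order of vanishing of the determinant of its input block. Parametrizing the graph of $\mathcal Y$ by $(\psi',x)$ gives such a basis. If $\psi=a\psi'+b\chi'$, its input block is triangular with determinant $\det(a+bD')$, just as for $D$.

Let $\mathcal L(z_0)$ be the set of $x_0\in\mathbb C(z)^n$ for which the recurrence

$$\chi_k=D\psi_k+Cx_k,\qquad x_{k+1}=Ax_k-B\psi_k\qquad(k\ge0)$$

has a solution with all $\psi_k,\chi_k$ regular at $z_0$. In the primed variables, this says that every $C'A'^kx_0$ is regular.

Thus $\mathcal L(z_0)$ is a module over the rational functions regular at $z_0$. It is invariant under $A'$ and contains the columns of $B'$. It has rank $n$ by controllability and is finitely generated by observability. In any basis of it, $A',B',C'$ are regular.

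(c) The module $\mathcal L(z_0)$ is the standard one for all but finitely many $z_0$, and $\mathcal L(\bar z_0)$ is its conjugate. The real rational functions regular in the open unit disc form a principal ideal domain. So one real rational basis serves for all $|z_0|<1$.

By the spectral factorization theorem [17], in this basis $\Gamma=V^*V$, where $V$ is real and rational, and $V,V^{-1}$ are regular in the open disc. Replacing $x$ by $Vx$ gives another such basis, with $\Gamma=1$ and hence $\mathcal Y^*=\mathcal Y$. By (b), the local degrees of $\mathcal Y$ and $D$ agree inside the circle. By the symmetry $z\to1/z$ they agree outside it.

If $|z_0|=1$, take for the primed variables a real rotation of $(\psi,\chi)$, which is a change in the phase of $S$. On the circle $A'$ is then Hermitian and $C'=B'^\dagger$. Near $z_0$ the eigenvalues of $A'$ are bounded, because they are poles of $Y'$. The product $B'^\dagger B'$ is bounded too. So $A',B',C'$ are regular at $z_0$, and (b) applies again. We conclude that $\deg\mathcal Y=\deg D\le2N_1$.

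(d) In the other gauge the lead variables are $Z\psi,Z\chi$, and $\Gamma$ is unchanged. The new modules $\tilde{\mathcal L}(z_0)$ equal the old ones for $z_0\neq0$, while

$$\mathcal L(0)\subset\tilde{\mathcal L}(0)\subset z^{-1}\mathcal L(0).$$

After a constant real orthogonal change of the state basis, $\tilde{\mathcal L}(0)$ therefore has the basis $e_1/z,\dots,e_s/z,e_{s+1},\dots,e_n$ for some $s$.

Count the first $s$ state components as channels of the left lead, and the rest as channels of the right lead. The gauge transform of $\mathcal Y$ is then the realization of $\tilde Y$ in this new basis. The argument of (c) shows that its degree is at most $2N_2$.

By Result 1, $\mathcal Y$ is realized by a ring with constant junctions and $n$ extra lead channels. Close each extra channel with the reflection amplitude $(1+iE)/(1-iE)$. This imposes $B\psi-Ax=-Ex$, which is (10). The closed channels make the junctions causal, and the ring has scattering matrix $S(E,z)$. ∎

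Causality does not relate the line shapes at finitely many energies $E_j$. To see this, take for each junction a Cayley transform $Y(E)=\sum_n w_nw_n^T/(\varepsilon_n-E)$ with real $w_n$ and $\varepsilon_n$, and a suitable constant phase. The attainable lists $(Y(E_j))_j$ form a convex cone. Letting $\varepsilon\to E_j$ from either side, with $w$ rescaled, approximates $\pm ww^T$ in the $j$th place and zero elsewhere. The cone is therefore dense in the space of lists of real symmetric matrices, and being convex it is the whole space. So a single ring can show any allowed patterns, in any order, at prescribed energies.

Finally we describe how the parity changes. We assume that $g$ and $\partial g/\partial u$ are jointly continuous in $E$ and $u$. This holds for continuously varying junctions when no bound state lies in the energy range.

**Result 6.** *If a pinned extremum changes type at $E_0$, then either $g$ is independent of flux at $E_0$, or moving extrema merge with the pinned one as $E\to E_0$ from one side. If $N_1=N_2=1$ and $g$ never becomes flat, a shift of the maximum from $0$ to $\pi$ occurs only by a single maximum travelling continuously across $[0,\pi]$.*

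*Proof.* Consider $\alpha=0$, and let $g(E_0,u)$ be nonconstant. For small $\epsilon$, its derivative has a fixed sign on $[1-\epsilon,1)$. The sign at $1-\epsilon$ persists for $E$ near $E_0$. On one side of $E_0$ the sign just below $u=1$ is opposite, so there is an extremum in $(1-\epsilon,1)$. The case $\alpha=\pi$ is the same.

For single-mode arms, Result 3 excludes moving minima. The maximum on $[0,\pi]$ is then unique, and hence continuous in $E$. ∎

If the leads are also single-mode, the flat alternative with $g>0$ has only one cause. By (6), $Q$ must be constant. Then $r$ and $r'$ are constant and $t\propto1$ or $z$. The ring acts as if one arm were cut, which is the mechanism of Ref. [4].

The absence of travelling minima is special to $N_1=N_2=1$. In (8) take $R=1$, $Q=1+i(u-E)$ and $P=u-E$, multiplying $P$ by $z$ if (5) requires it. This meets the conditions of Result 5 for every other pair $N_1,N_2$, and gives a conductance zero at $\cos\alpha=E$.

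The ring of Ref. [4] illustrates both alternatives. We take two arms of length $l/2$, with a stub of length $l$ at the midpoint of one, and put $\kappa=kl$. Eliminating the stub vertex with Griffith's boundary conditions gives, up to an overall sign, $Y_{LL}=Y_{RR}=d$ and $Y_{RL}=-(xz+y)$. Here

$$x=\frac1{\sin^2\frac\kappa4\left(2\cot\frac\kappa4+\cot\kappa\right)},\qquad y=\frac1{\sin\frac\kappa2},\qquad d=\cot\frac\kappa4+\cot\frac\kappa2-x.$$

With $w=x^2+y^2+2xy\cos\alpha$, the conductance is

$$g=\frac{4w}{(1+d^2-w)^2+4w}.$$

At $\kappa=\pi$, $x$ has a simple zero. The curve is flat there and the parity flips abruptly. Since $g$ increases with $w$ up to $w=1+d^2$ and decreases beyond it, the moving extrema are points of perfect transmission, at

$$\cos\alpha=\frac{1+d^2-x^2-y^2}{2xy}.$$

The right side is about $-2.1$, $1.04$ and $0.37$ at $\kappa=\pi-0.2$, $\pi+0.13$ and $\pi+0.2$. Only the last value lies in $[-1,1]$. This explains why Ref. [4] found locked extrema at the first two energies and an additional maximum at the third.

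To summarize, unitarity, microreversibility and one degree bound per arm describe the flux dependence of a coherent ring completely. For rational energy dependence, causality is the only further condition. These constraints fix exactly which sequences of pinned and moving extrema occur, and they bound the total variation of the conductance over half a period by $2N$ quanta. The upper bounds apply to every ring in the model. The constructions use general time-reversal-symmetric junctions, and we do not claim that they can all be built in a planar geometry. Interactions and flux penetrating the arms are not treated.

**References**

[1] M. Büttiker, Phys. Rev. Lett. **57**, 1761 (1986).

[2] A. Yacoby, M. Heiblum, D. Mahalu and H. Shtrikman, Phys. Rev. Lett. **74**, 4047 (1995).

[3] A. Levy Yeyati and M. Büttiker, Phys. Rev. B **52**, R14360 (1995).

[4] P. S. Deo and A. M. Jayannavar, arXiv:cond-mat/9606062.

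[5] A. Yacoby, R. Schuster and M. Heiblum, Phys. Rev. B **53**, 9583 (1996).

[6] H.-W. Lee, Phys. Rev. Lett. **82**, 2358 (1999).

[7] Y. Gefen, Y. Imry and M. Ya. Azbel, Phys. Rev. Lett. **52**, 129 (1984).

[8] A. Aharony, O. Entin-Wohlman, B. I. Halperin and Y. Imry, Phys. Rev. B **66**, 115311 (2002); A. Aharony, O. Entin-Wohlman and Y. Imry, Phys. Rev. Lett. **90**, 156802 (2003).

[9] T. M. Lawrie, arXiv:2606.23645.

[10] R. W. Brockett and A. Rahimi, in *Ordinary Differential Equations*, edited by L. Weiss (Academic, 1972); P. A. Fuhrmann, Linear Algebra Appl. **63**, 1 (1984).

[11] J. Agler and J. E. McCarthy, *Pick Interpolation and Hilbert Function Spaces* (AMS, 2002).

[12] V. Kostrykin and R. Schrader, J. Phys. A **32**, 595 (1999); arXiv:math-ph/0212001.

[13] J. Haah, Quantum **3**, 190 (2019).

[14] E. Wegert and L. N. Trefethen, Amer. Math. Monthly **101**, 132 (1994).

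[15] A. Kummert, Circuits Systems Signal Process. **8**, 97 (1989); G. Knese, Indiana Univ. Math. J. **70**, 2369 (2021).

[16] T. Kailath, *Linear Systems* (Prentice-Hall, 1980).

[17] D. C. Youla, IRE Trans. Inform. Theory **7**, 172 (1961). The disc form used here follows from the half-plane form by a real Möbius map.
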